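\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\cH}{\check H}
\newcommand{\cE}{\check E}
\newcommand{\D}{{\mathcal D}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Con}[Thm]{Conjecture}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
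\newtheorem*{teoC}{Theorem C}
\numberwithin{equation}{section}

\title[The cohomology of $BPU(n)$ for odd cube-free $n$]
{The cohomology of $BPU(p^2)$, and of $BPU(n)$ for odd cube-free $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R35, 55R40, 55T20, 20G10}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We compute the $p$-local cohomology groups of the classifying space of the projective unitary group $PU(n)$, in all degrees, whenever $p^3$ does not divide $n$. This determines the groups $H^i(BPU(n);\Z)$ for every odd cube-free $n$. The main case is that of $p^2$ dividing $n$. There we also determine the classes that vanish on all elementary abelian subgroups. They form an ideal of square zero, which is free of rank $(p-1)(4p^2-3p-4)/2$ over a polynomial algebra and begins in degree $2p^3-2p^2+3$.
\end{abstract}

\maketitle

\section{Introduction}

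The mod~$p$ characteristic classes of a compact connected Lie group are well understood when the group has no $p$-torsion in its homology: they form a polynomial algebra, and a maximal torus sees all of them. At odd primes, apart from a few exceptional groups, the simple groups with torsion are central quotients of special unitary groups. This paper concerns the adjoint ones, the projective unitary groups $PU(n)=U(n)/S^1$, which are the structure groups of bundles of matrix algebras.

\begin{Prob}\label{problem}
Compute the cohomology of $BPU(n)$ at the primes $p$ that divide $n$.
\end{Prob}

At $p=2$, Toda \cite{To} treated the mod~$2$ cohomology for $n\equiv2\pmod 4$ and for $n=4$, and Fan \cite{F1} found the integral cohomology for $n=4$. At odd primes the first computation was that of $BPU(3)$ \cite{KMS}. Vavpeti\v c and Viruel \cite{VV} proved structural results for $BPU(p)$, and its cohomology was then computed by Vistoli \cite{Vi} and by Kameko and Yagita \cite{KY}; see also \cite{F2}. For general $n$ the quotient by torsion is described in \cite{CG}, while the $p$-torsion has been computed in degrees up to about $2p$ \cite{Gu,GZZZ,ZZ}. To our knowledge, no case with $p$ odd and $p^2\mid n$ has been computed in all degrees.

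We solve the additive form of Problem \ref{problem} when $p$ is odd and $p^3\nmid n$. As in \cite{To}, we use the Eilenberg--Moore spectral sequence of the action of $BS^1$ on $BU(n)$.

\begin{teoA}
If $p$ is odd and $p^3\nmid n$, then the spectral sequence
$$\operatorname{Cotor}_{H^*(BS^1;\F_p)}\big(H^*(BU(n);\F_p),\F_p\big)\Longrightarrow H^*(BPU(n);\F_p)$$
collapses at $E_2$.
\end{teoA}
\begin{proof}
See Theorem \ref{collapse}.
\end{proof}

Most of the work lies in computing the $E_2$-term. To state the outcome, write $n=p^em$ with $p\nmid m$, and put
\begin{gather*}
Q_n(z)=\prod_{i=2}^n\frac1{1-z^i},\qquad
P_1(z)=\frac1{1-z^{p^2-p}}\prod_{i=2}^m\frac1{1-z^{ip^2}},\\
P_2(z)=\frac1{(1-z^{p^4-p^3})(1-z^{p^4-p^2})}\prod_{i=2}^m\frac1{1-z^{ip^4}}.
\end{gather*}
We also need three expressions in two variables:
\begin{gather*}
h=1-u^{-1}+u(z^p+z^{p^2}+z^{p^3})+u^{2-2p}z^p,\\
r_+=\sum_{c=0}^{p-1}\sum_{a,b\ge0}u^{2(a+b+c)}z^{ap+bp^2+cp^3},\qquad
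r_-=\sum_{c=0}^{p-1}\sum_{a,b<0}u^{2(a+b+c)}z^{ap+bp^2+cp^3}.
\end{gather*}
For a series $\Phi(u,z)$, let $\langle\Phi\rangle$ be obtained by keeping the terms with positive exponent of $u$, and then setting $u=t$, $z=t^2$.

\begin{teoB}
Let $p$ be odd and $n=p^em$, with $p\nmid m$ and $e\in\{1,2\}$. The rank of $H^i(BPU(n);\Z_{(p)})$ is the coefficient of $t^i$ in $Q_n(t^2)$. The number of cyclic summands of its torsion subgroup is the coefficient of $t^i$ in the following rational function $T_n(t)$.
\begin{enumerate}
\item If $e=1$, then
$$T_n(t)=\frac{t^3+t^{2p+2}}{1-t^{2p+2}}\,P_1(t^2),$$
and all these summands have order $p$.
\item If $e=2$, then
\begin{align*}
T_n(t)={}&\big\langle(1+uz)\,h\,(r_++ur_-)\big\rangle\,P_2(t^2)\\
&+\frac{t^3+t^{2p+2}}{(1-t^{2p+2})(1-t^{2p^2-2p})}\Big(Q_{pm}(t^{2p^2})-P_1(t^{2p^2})\Big).
\end{align*}
The summands of order $p^2$ are counted by $t^3P_2(t^2)$, and all the others have order $p$.
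\end{enumerate}
\end{teoB}
\begin{proof}
See Theorem \ref{integral}.
\end{proof}

There is no $p$-torsion when $p\nmid n$, so Theorem B gives all the groups $H^i(BPU(n);\Z)$ for odd cube-free $n$. For $n=p$ it recovers Vistoli's groups. For $n=9$ it gives
\begin{align*}
T_9(t)={}&t^3+t^8+t^{11}+t^{16}+t^{19}+t^{20}+t^{21}+t^{23}+t^{24}+t^{26}+2t^{27}+t^{28}\\
&+t^{29}+t^{30}+t^{31}+t^{32}+t^{33}+t^{34}+2t^{35}+t^{36}+t^{37}+2t^{38}+3t^{39}+\cdots,
\end{align*}
with one summand $\Z/9$ in degree $3+108a+144b$ for each pair $a,b\ge0$.

The case $n=p$ is governed by the following conjecture, which was proved for $PU(p)$ in \cite{VV}.

\begin{Con}[J.F.\ Adams]\label{adams}
For $G$ compact and connected and $p$ odd, a class in $H^*(BG;\F_p)$ that restricts to zero on every elementary abelian $p$-subgroup is zero.
\end{Con}

Fan \cite{F3} disproved the conjecture by constructing an undetected class of degree $2p^3-2p^2+3$ for $PU(p^2)$. So the case $e=2$ cannot be computed by restriction to these subgroups. We find all the undetected classes. In particular, Fan's class is the first one, and it is unique up to a scalar.

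\begin{teoC}
Let $p$ be odd and $n=p^2m$ with $p\nmid m$. Let $I\subset H^*(BPU(n);\F_p)$ be the ideal of classes that vanish on all elementary abelian $p$-subgroups.
\begin{enumerate}
\item $I^2=0$.
\item $I$ is a free module of rank $(p-1)(4p^2-3p-4)/2$ over a polynomial subalgebra with generators of degrees $2(p^4-p^3)$, $2(p^4-p^2)$ and $2ip^4$, $2\le i\le m$. Its Poincar\'e series is
$$\big\langle(1+uz)(1+u)\,h\,r_-\big\rangle\,P_2(t^2).$$
\item $I$ is zero below degree $2p^3-2p^2+3$, and one-dimensional in that degree.
\end{enumerate}
\end{teoC}
\begin{proof}
See Theorem \ref{kernel}.
\end{proof}

\begin{Rmk}
The $E_2$-term is the cohomology of the additive group acting by translation on monic polynomials. For $e=2$ we recover it from its localizations at two classes $y_1,y_2$ coming from $K(\Z,3)$. Inverting $y_1$ produces a copy of the $E_2$-term for $n/p$, with weights multiplied by $p^2$. The ideal $I$ is the first \v Cech cohomology group that appears when the two localizations are glued. This use of \v Cech complexes is modelled on \cite{Gre}, the localized spectral sequences are in the spirit of \cite{Mi}, and the algebraic input is a form of Troesch's theorem \cite{Tr}. If $p^3\mid n$ then three or more localizations have to be glued, and we do not solve that case.
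\end{Rmk}

\noindent{\bf Notation:} The prime $p$ is odd, $\F=\F_p$, and $H^*X$ means $H^*(X;\F)$. We write $n=qm$ with $q=p^e$ and $p\nmid m$. The symbol $\Lambda$ denotes an exterior algebra, and $\alpha_{p^j}$ is the $j$-th Frobenius kernel of the additive group $\Ga$. We refer to \cite{J} for the cohomology of group schemes. Bigraded objects have a \emph{degree} $s$ and a \emph{weight} $w$, recorded as $u^sz^w$ in Hilbert series. A single superscript refers to $s$, and the total degree is $s+2w$. The \emph{leading term} of an element of a filtered ring is its class in the associated graded ring.

\section{The Eilenberg--Moore spectral sequence}

In this section we set up the spectral sequence and reduce its $E_2$-term to localizations. Let $A_n=H^*BU(n)=\F[c_1,\dots,c_n]$ and
$$f(X)=X^n+c_1X^{n-1}+\dots+c_n=\prod_i(X+v_i).$$
Tensoring with a line bundle of first Chern class $\tau$ replaces $f(X)$ by $f(X+\tau)$. Thus $\Ga=\Spec\F[\tau]$ acts on $A_n$, and the Cotor of Theorem A is
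$$E_n=H^*(\Ga,A_n).$$
We give $c_i$ weight $i$ and $\tau$ weight $1$. The cobar complex is defined over $\Z$, so $E_n$ has a Bockstein $\beta$, a derivation of degree $1$ and weight $0$. Counting normalized cochains gives
\begin{equation}\label{euler}
\sum_{s,w}(-1)^s\dim E_n^{s,w}\,z^w=Q_n(z).
\end{equation}

The ring $E_n$ is an algebra over
$$S=H^*(\Ga,\F)=\Lambda(x_0,x_1,\dots)\otimes\F[y_1,y_2,\dots],$$
where $x_i=[\tau^{p^i}]$ and $y_i=\beta x_i$ have weight $p^i$, and $\beta x_0=0$. Up to a sign independent of $i$, the class $y_i$ is represented by
\begin{equation}\label{witt}
\tfrac1p\big((a+b)^p-a^p-b^p\big),\qquad a=\tau^{p^{i-1}}\otimes1,\quad b=1\otimes\tau^{p^{i-1}}.
\end{equation}
The cohomology of $\alpha_{p^j}$ is $\Lambda(x_0,\dots,x_{j-1})\otimes\F[y_1,\dots,y_j]$, and the other generators restrict to zero \cite[I.4]{J}.

Let $C_n\subset E_n^0$ be the subring generated by the coefficients of
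$$\Delta_n(X)=\prod_{i,j}(X-v_i+v_j).$$

\begin{Lem}\label{sep}
For every $n$, the field $\Frac E^0_n$ is finite and separable over $\Frac C_n$.
\end{Lem}
\begin{proof}
It lies in the field generated by the differences $v_i-v_j$, which is the splitting field of $\Delta_n(X)/X^n$. The roots of this polynomial are distinct because $p$ is odd.
\end{proof}

Let $\chi\colon BPU(n)\to K(\Z,3)$ classify the fibration $BU(n)\to BPU(n)$.

\begin{Prop}\label{ss}
There is a multiplicative spectral sequence $E_n^{s,w}\Rightarrow H^{s+2w}BPU(n)$, with filtration $F^s$, in which $F^1$ is the kernel of restriction to a maximal torus. It has the following properties.
\begin{enumerate}
\item The elements of $S$ and of $C_n$ are permanent cycles.
\item There is a self-map $\psi$ of $BPU(n)$ that multiplies $\chi$ by a primitive root $\ell$ modulo $p$, and acts on the spectral sequence by $\ell^w$ in weight $w$. Hence $d_r=0$ for $2\le r<2p-1$.
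\item If the spectral sequence collapses, the Bockstein of $H^*BPU(n)$ sends $F^s$ to $F^{s+1}$ and induces $\pm\beta$ on $E_n$.
\end{enumerate}
\end{Prop}
\begin{proof}
The \v Cech nerve of $BU(n)\to BPU(n)$ has terms $BU(n)\times(BS^1)^s$ and realization $BPU(n)$. We take the spectral sequence of its skeletal filtration. Then $F^1$ is the kernel of restriction to $BU(n)$, or equivalently to a maximal torus.

(1) The same construction for $K(\Z,3)$ has $E_2$-term $S$. It collapses, since $S$ and $H^*K(\Z,3)$ have the same Poincar\'e series. The generators of $C_n$ are, up to sign, the Chern classes of the adjoint representation.

(2) Choose $\ell$ prime to $n!$, and let $\psi$ be the unstable Adams operation that extends the $\ell$-th power map of a maximal torus \cite{W,JMO}. It acts by $\ell$ on $\pi_2$, hence on $\chi$. So it lifts to a self-map of the fibration $BU(n)\to BPU(n)$ that has degree $\ell$ on the fibre $BS^1$. The rational cohomology of each term of the nerve is generated by that of $BPU(n)$ and by classes of degree two, which are detected on the fibre. Therefore $\psi$ acts on $H^{2w}$ of each term by $\ell^w$. This holds rationally, and then integrally because there is no torsion. Since $d_r$ lowers the weight by $(r-1)/2$, it vanishes unless $2p-2$ divides $r-1$.

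(3) Filter the cosimplicial complex of integral cochains of the nerve by its canonical truncations in degrees $\le2w$, and totalize. The cohomology of each term is free and even, so the $w$-th quotient is the weight $w$ part of the integral cobar complex, shifted by $2w$. Modulo $p$ this filtration gives our spectral sequence, reindexed by d\'ecalage. The claim is now the naturality of the Bockstein.
\end{proof}

From here on $e\in\{1,2\}$, unless stated otherwise. Let $N$ be a module over $\F[y_1,\dots,y_e]$. If $e=1$, put $\cH^0(N)=N[1/y_1]$ and $\cH^1(N)=0$. If $e=2$, define these modules by the exact sequence
\begin{equation}\label{cechdef}
0\to\cH^0(N)\to N[1/y_1]\oplus N[1/y_2]\to N[1/y_1y_2]\to\cH^1(N)\to0 .
\end{equation}

\begin{Prop}\label{cech}
There are a bigraded $E_n$-module $\cE_n$ with a differential $\beta$, an exact sequence
$$0\to\cH^1(E_n)^{s-1}\to\cE_n^s\to\cH^0(E_n)^s\to0,$$
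and a map $E_n^s\to\cE_n^s$ lifting localization, which is bijective for $s\ge1$ and surjective for $s=0$. Up to sign, all these maps are $E_n$-linear and commute with $\beta$.
\end{Prop}
\begin{proof}
The integral cobar complex $K$ comes from a cosimplicial commutative ring, so it is an $E_\infty$-ring, and the $y_i$ are integral classes. Let $\check K$ be $K[1/y_1]$ if $e=1$, and the homotopy pullback of $K[1/y_1]\to K[1/y_1y_2]\leftarrow K[1/y_2]$ if $e=2$. Put $\cE_n=H^*(\check K\otimes^L\F)$. The exact sequence is that of Mayer and Vietoris.

For a graded $\Ga$-module $N$ over $\F$, let $K_j(N)$ be the iterated homotopy fibre of $y_1^j,\dots,y_e^j$ on the cobar complex of $N$. Modulo $p$, the fibre of $K\to\check K$ is the colimit of the $K_j(A_n)$. So it suffices to show that $K_j(A_n)$ has no cohomology in positive degrees.

First take $N=\F[\tau^q]=\F[\Ga/\alpha_q]$. Its cohomology is that of $\alpha_q$. The cohomology of $K_j(N)$ therefore has as a basis the monomials
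$$x_0^{\epsilon_0}\cdots x_{e-1}^{\epsilon_{e-1}}y_1^{-a_1}\cdots y_e^{-a_e},\qquad 1\le a_i\le j,$$
placed in degrees $e+\sum\epsilon_i-2\sum a_i\le0$.

Since $(X+\tau)^n=(X^q+\tau^q)^m$ and $p\nmid m$, the orbit of $X^n$ gives an equivariant surjection $A_n\to\F[\tau^q]$. Let $J$ be its kernel. Each $J^i/J^{i+1}$ is an equivariant module over $\F[\Ga/\alpha_q]$, hence is induced from a finite-dimensional graded $\alpha_q$-module. It is thus a finite iterated extension of weight shifts of $\F[\tau^q]$. In any fixed weight, $K_j(J^i)$ is zero for large $i$. The required vanishing follows.
\end{proof}

\section{Inverting the class $y_e$}

We now study the localization at $y_e$, which settles the $E_2$-term for $e=1$. Substituting $f(X)=\bar f(X^p)$, with $\bar f$ the generic monic polynomial of degree $n/p$, defines a ring map $\pi\colon A_n\to A_{n/p}$. It is equivariant if $\Ga$ acts on the target through $\tau^p$.

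Over $\Z[1/m]$ there is a unique expansion
$$f=g^m+g_2\,g^{m-2}+\dots+g_m$$
with $g$ monic of degree $q$ and $\deg g_i<q$. By uniqueness it commutes with translation. So the resultants $\rho_i=\prod_{g(a)=0}g_i(a)$, for $2\le i\le m$, lie in $E_n^0$. They have weight $iq^2$, and $\beta\rho_i=0$. We write $\rho$ for this list. For $q=1$ we write $g=X+b_1$ and $g_i=\rho_i=b_i$. Then $A_m=\F[b_1,\dots,b_m]$, translation adds $\tau$ to $b_1$, and $E_m=\F[b_2,\dots,b_m]$.

Each root of $\bar f(X^p)$ is repeated $p$ times. Therefore
\begin{equation}\label{pi}
\pi(\rho_i)=\rho_i^p,\qquad \pi(\Delta_n(X))=\Delta_{n/p}(X^p)^p .
\end{equation}

Let $\gamma_i$ be the operator on a $\Ga$-module that takes the coefficient of $\tau^{p^i}$. These operators generate the algebra $\Gamma=\F[\gamma_0,\gamma_1,\dots]/(\gamma_i^p)$, and the cohomology of our graded modules is the graded $\Ext_\Gamma(\F,-)$. A subscript on $\Gamma$ indicates the subalgebra generated by the $\gamma_i$ with $i$ in the given range. The classes $x_i$ and $y_{i+1}$ come from the tensor factor $\Gamma_i$.

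The next lemma is a variant of a theorem of Troesch \cite{Tr}.

\begin{Lem}\label{troesch}
For $1\le j\le e$, the subalgebra $A'\subset A_n$ generated by the $c_i^{p^j}$ with $p^j\mid i$ is killed by $\gamma_{j-1}$, and $A_n/A'$ is free over $\Gamma_{j-1}$.
\end{Lem}
\begin{proof}
Let $V$ have basis $a_0,\dots,a_{p-1}$, and let $\partial$ be the derivation of the symmetric algebra $S^*V$ with $\partial a_i=(i+1)a_{i+1}$. We claim that $S^*V$ is the sum of $\F[a_0^p]$ and a free $\F[\partial]/(\partial^p)$-module. For $d>0$ consider the exact Koszul complex
$$0\to\Lambda^pV\otimes S^{d-p}V\to\dots\to V\otimes S^{d-1}V\to S^dV\to0 .$$
The intermediate terms are free, because $V$ is free and $\Lambda^iV$ is a summand of $V^{\otimes i}$ for $0<i<p$. The module $\Lambda^pV$ is trivial, $p-1$ is even, and syzygies have period two. So $S^dV\cong S^{d-p}V$ up to free summands. Hence $S^dV$ is free if $p\nmid d$, and is $\F$ plus a free module if $p\mid d$. In the second case $a_0^d$ spans a trivial summand, split off by setting $a_i=0$ for $i>0$. This proves the claim. Taking tensor products extends it to sums of copies of $V$.

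Now put $a_i=c_{n-i}$ for $0\le i<n$, and $a_n=1$. The coefficient of $\tau^l$ in the translate of $a_i$ is $\binom{i+l}{l}a_{i+l}$. The operator $\gamma_0$ is a derivation, so the claim proves the case $j=1$.

For $j=2$, write $i=i_0+pi_1+p^2i_2$ with $0\le i_0,i_1<p$, and give $a_i$ the auxiliary degree $i_0$. By Lucas' theorem, $\gamma_1a_i=(i_1+1)a_{i+p}$, and the coefficient of $\tau^l$ raises the auxiliary degree by $l$ when $l<p$. Thus $\gamma_1$ is the sum of a derivation $\partial$ that preserves the auxiliary degree and an operator that raises it by $p$. The subalgebra $A''=\F[a_i^p:i_1=0]$ is stable under $\gamma_1$, since $\gamma_1(a^p)=(\gamma_0a)^p$. By the claim, $A_n/A''$ is free for $\partial$. The auxiliary filtration is finite in each polynomial degree, so $A_n/A''$ is free for $\gamma_1$. On $A''$ the operator $\gamma_1$ is the Frobenius twist of $\gamma_0$. The claim then shows that it kills $A'$ and that $A''/A'$ is free.
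\end{proof}

Put $S_e=\Lambda(x_0,\dots,x_{2e-1})\otimes\F[y_1,\dots,y_{2e},\rho]$.

\begin{Prop}\label{top}
If $e=1$, then $S_1[1/y_1]\to E_n[1/y_1]$ is an isomorphism. If $e=2$, then $S_2[1/y_2]\to E_n[1/y_2]$ is injective and $y_1$ acts bijectively on its cokernel.
\end{Prop}
\begin{proof}
Consider the change of rings spectral sequence
$$\Ext^a_{\Gamma_{\ge e}}\big(\F,\Ext^b_{\Gamma_{e-1}}(\F,A_n)\big)\Longrightarrow\Ext^{a+b}_{\Gamma_{\ge e-1}}(\F,A_n).$$
Its $(a,b)$ term lies in weights $w\ge aq+(b-1)q/2$, that is,
\begin{equation}\label{line}
2w-qs\ge q(a-1),\qquad s=a+b.
\end{equation}
Multiplication by $y_e$ preserves $2w-qs$, and the differentials lower it by $q$. Each value of $2w-qs$ occurs in finitely many columns. So the spectral sequence still converges after inverting $y_e$, with a finite filtration in each bidegree.

By Lemma \ref{troesch}, the map $\pi^e$ induces an isomorphism of $\Gamma_{\ge e}$-modules
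$$\Ext_{\Gamma_{e-1}}(\F,A_n)[1/y_e]\cong\Lambda(x_{e-1})\otimes\F[y_e^{\pm1}]\otimes\F[b_1^q,\dots,b_m^q].$$
Translation adds $\tau^{q^2}$ to $b_1^q$, and $b_i^q$ is the image of $\rho_i$ for $i\ge2$. The localized $E_2$-term is therefore
$$\Lambda(x_{e-1},\dots,x_{2e-1})\otimes\F[y_e^{\pm1},y_{e+1},\dots,y_{2e},\rho].$$
It is generated by $1$ as a module over $\Ext_{\Gamma_{\ge e-1}}(\F,\F)[\rho,1/y_e]$, so there are no differentials. This proves the case $e=1$.

For $e=2$, let $Y$ be the cone of $\F[\rho]\to\RHom_{\Gamma_{\ge4}}(\F,A_n)$, a complex of $\Gamma_{[0,3]}$-modules. We have just shown that $\Ext_{\Gamma_{[1,3]}}(\F,Y)[1/y_2]=0$. Up to a unit, $y_1$ is the class of $0\to\F\to\Gamma_0\to\Gamma_0\to\F\to0$. So its cone on $\RHom_{\Gamma_{[0,3]}}(\F,Y)$ is built from two shifts of $\RHom_{\Gamma_{[1,3]}}(\F,Y)$. Hence $y_1$ acts bijectively on $Y'=\Ext_{\Gamma_{[0,3]}}(\F,Y)[1/y_2]$. In the long exact sequence
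$$\cdots\to S_2[1/y_2]\to E_n[1/y_2]\to Y'\to S_2[1/y_2]\to\cdots$$
the image of $Y'$ is infinitely divisible by $y_1$, hence zero.
\end{proof}

\begin{Cor}\label{pm}
Let $n=pm$, and let $B$ be the annihilator of $y_1$ in $E_n$.
\begin{enumerate}
\item $E_n^{>0}$ embeds in $S_1[1/y_1]$ as the free $\F[y_2/y_1,\rho]$-module on the monomials in $x_0,x_1,y_1$ other than $1$.
\item $B\subset E_n^0$, and $E_n^0/B$ is the free $\F[y_2/y_1,\rho]$-module on $1$ and $x_0x_1/y_1$. The Hilbert series of $B$ is $Q_{pm}(z)-P_1(z)$.
\item $E_n\otimes_{C_n}\Frac C_n=\Frac E_n^0$.
\end{enumerate}
\end{Cor}
\begin{proof}
Propositions \ref{cech} and \ref{top} give (1) and the first sentence of (2). The Euler characteristic of $E_n/B$ is then $((1-z)+z)P_1(z)=P_1(z)$, and \eqref{euler} gives the series of $B$.

The weights in $E_n^0/B$ are $0$ or $1$ modulo $p$, so the invariant $c_1^2$ lies in $B$. It kills $E_n^{>0}$ by (1). It also divides a nonzero element of $C_n$, because $E_n^0$ is a domain algebraic over $C_n$. This gives (3).
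\end{proof}

\section{Inverting the class $y_1$}\label{sec-y1}

In this section $n=p^2m$, and we determine $L=E_n[1/y_1]$. Let $\bar E$ be a copy of $E_{pm}$ with all weights multiplied by $p^2$. We put bars on its elements and on its subsets $\bar B$ and $\bar C$. Put $W=\Lambda(x_0,x_1)\otimes\F[y_1^{\pm1},y_2]$.

\begin{Prop}\label{period}
The ring $L$ is finite-dimensional in each bidegree. It has a multiplicative decreasing filtration, finite in each bidegree, with
$$\gr L=W\otimes\bar E.$$
Here $x_0$ and $y_1$ have filtration $0$, while $x_1$, $y_2$ and the elements of $\bar E$ have filtration equal to their degree. The leading terms of $x_2,x_3,y_3,y_4,\rho_i$ are $\bar x_0,\bar x_1,\bar y_1,\bar y_2,\bar\rho_i$, and $C_n$ maps onto $\bar C\subset\gr^0L$.
\end{Prop}
\begin{proof}
Invert $y_1$ in the Hochschild--Serre spectral sequence of $\alpha_p\subset\Ga$. It converges by the estimate \eqref{line}, with $p$ in place of $q$. By Lemma \ref{troesch}, $\pi$ identifies $H^*(\alpha_p,A_n)[1/y_1]$ with the tensor product of $\Lambda(x_0)\otimes\F[y_1^{\pm1}]$ and the ring of $p$-th powers in $A_{pm}$. The group $\Ga/\alpha_p$ acts trivially on the first factor, and through $\tau^{p^2}$ on the second. So the $E_2$-term is $W\otimes\bar E$. It is finite-dimensional in each bidegree, as one sees by considering $2w-ps$. By \eqref{witt} and \eqref{pi}, the listed elements of $L$ are represented as stated. Their representatives and the elements of $W$ are therefore permanent cycles.

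By Corollary \ref{pm}, the ring $W\otimes\bar E$ embeds in the product of its two localizations
$$W\otimes\bar E[1/\bar y_1]\qquad\text{and}\qquad W\otimes\Frac\bar E^0 .$$
A first nonzero differential would extend to a derivation of each. It vanishes on the first, which is generated by permanent cycles and their inverses by Proposition \ref{top}. It vanishes on the second by Lemma \ref{sep}, since it kills $W$ and $\bar C$. So there is no differential.
\end{proof}

To glue the localizations we need relations in $L$ itself. Put $\delta=y_2/y_1$ and
$$\xi_2=x_2-\delta x_1,\quad\xi_3=x_3-\delta^px_2,\quad\eta_3=y_3-\delta^py_2,\quad\eta_4=y_4-\delta^{p^2}y_3 .$$
These elements have leading terms $\bar x_0,\bar x_1,\bar y_1,\bar y_2$. The Bockstein sends $\xi_3$ to $\eta_3$ and kills the other three.

Let $L_0\subset L$ be the subring in weights divisible by $p$. Then $L=\Lambda(x_0)\otimes L_0$ and $\gr L_0=W_0\otimes\bar E$, where $W_0=\Lambda(x_1)\otimes\F[y_1^{\pm1},y_2]$. Choose $\bar\zeta\in\bar E^0$ with $\bar y_1\bar\zeta=\bar y_2$, and lift it to $\zeta\in L_0$. Put $\mathcal P=\F[y_1^{\pm1},y_2,\zeta,\rho]$. Let $\fa$ be the $\Lambda(x_1)\otimes\mathcal P$-span of the monomials in $\xi_2,\xi_3,\eta_3$ other than $1$. By Corollary \ref{pm}, it is free on these monomials, and $\gr\fa=W_0\otimes\bar E^{>0}$.

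Lift a homogeneous basis of $\bar E^0$ to elements $\theta_i\in L_0$, and let $\fc$ be their span over $\F[y_1^{\pm1},y_2]$. Then
\begin{equation}\label{decomp}
L_0=\fc\oplus x_1\fc\oplus\fa .
\end{equation}

\begin{Lem}\label{ideal}
The subspace $\fa$ is the ideal $(\xi_2,\xi_3,\eta_3)$ of $L_0$, and it contains $\eta_4$.
\end{Lem}
\begin{proof}
Over $\F[\lambda]$, the subgroup scheme of $\Ga$ defined by $\tau^p=\lambda\tau$ fixes the polynomial $\bar f(X^p-\lambda X)$. Its coordinate coalgebra has basis $1,\tau,\dots,\tau^{p-1}$ and is the same as that of $\alpha_p$. Restriction and substitution thus give a ring map
$$\varphi\colon L\to A_{pm}\otimes\F[\lambda,y_1^{\pm1}]\otimes\Lambda(x_0).$$
On this subgroup $\tau^{p^{i+1}}=\lambda^{p^i}\tau^{p^i}$. Together with \eqref{witt} this gives
$$\varphi(x_{i+1})=\lambda^{p^i}\varphi(x_i)\quad(i\ge0),\qquad\varphi(y_{i+1})=\lambda^{p^i}\varphi(y_i)\quad(i\ge1).$$
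So $\varphi(\delta)=\lambda^p$, and $\varphi$ kills $\xi_2,\xi_3,\eta_3,\eta_4$.

At $\lambda=0$ the map $\varphi$ is the edge map of the spectral sequence above, followed by $\pi$. Hence the $\varphi(\theta_i)\in A_{pm}[\lambda]$ reduce modulo $\lambda$ to the $p$-th powers of a basis of $E_{pm}^0$. They are therefore linearly independent over $\F[\lambda]$. Since $\varphi(x_1)=\lambda x_0$, the map $\varphi$ is injective on $\fc\oplus x_1\fc$. By \eqref{decomp}, $\fa=L_0\cap\ker\varphi$.
\end{proof}

\begin{Lem}\label{ann}
Let $\fb$ be the annihilator of $\eta_3$ in $L_0$.
\begin{enumerate}
\item $\fb\cap\fa=0$, and $\fb$ is the kernel of $L_0\to L_0[1/\eta_3]$.
\item $\gr\fb=W_0\otimes\bar B$.
\item $\eta_4$ and $\xi_2\xi_3$ are divisible by $\eta_3$ in $L_0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Multiplication by $\eta_3$ is injective on $\fa$ and maps $L_0$ into $\fa$. This gives (1).

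Let $\fa'$ be the $\Lambda(x_1)\otimes\mathcal P$-span of $\xi_2$ and $\xi_3$. We claim that
\begin{equation}\label{split}
\fa=\fa'\oplus\eta_3L_0 .
\end{equation}
By Corollary \ref{pm}, $\gr\fa=\gr\fa'\oplus\bar y_1\gr L_0$. So the two subspaces span $\fa$. Suppose that $\mu\xi_2+\mu'\xi_3\in\eta_3L_0$. Multiplying by $\xi_3$ gives $\mu\xi_2\xi_3\in\eta_3\fa$, and the monomial basis of $\fa$ shows that $\mu=0$. Likewise $\mu'=0$. This proves the claim.

By \eqref{split}, $\eta_3L_0$ and $\bar y_1\gr L_0$ have the same dimension in each bidegree. So the same is true of $\fb$ and the annihilator $W_0\otimes\bar B$ of $\bar y_1$. The latter contains $\gr\fb$, which proves (2).

Let $\theta$ be $\eta_4$ or $\xi_2\xi_3$. It is an element of $\fa$ of even degree, and $\beta\theta\in\eta_3L_0$. Its component $\theta'$ in $\fa'$ has even degree, so it is a multiple of $x_1$. Therefore $y_1\theta'=x_1\beta\theta'$. The ideal $\eta_3L_0$ is stable under $\beta$, so it contains $\beta\theta'$ and hence $\theta'$. By \eqref{split}, $\theta'=0$.
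\end{proof}

\begin{Prop}\label{lattice}
We have $L[1/\eta_3]=S_2[1/y_1\eta_3]$. The map $L\to L[1/\eta_3]$ has kernel $\fb L=\Lambda(x_0)\otimes\fb$. Its image is the subring generated by $S_2[1/y_1]$, $\eta_4/\eta_3$ and $\xi_2\xi_3/\eta_3$.
\end{Prop}
\begin{proof}
Lemma \ref{ann} identifies the kernel and shows that $\gr(L/\fb L)=W\otimes\bar E/\bar B$. It also shows that the two quotients exist in $L/\fb L$. Their leading terms must be $\bar y_2/\bar y_1$ and $\bar x_0\bar x_1/\bar y_1$. By Corollary \ref{pm}, these and the leading terms of the generators of $S_2[1/y_1]$ generate $W\otimes\bar E/\bar B$. This identifies the image. The monomials of $S_2[1/y_1]$ have independent leading terms there, so $S_2[1/y_1]$ embeds in $L/\fb L$.
\end{proof}

\section{The $E_2$-term and the collapse}

We now glue the two localizations and prove Theorem A. Until the last theorem of the section, $e=2$. Put $\Pi=y_1^py_3-y_2^{p+1}=y_1^p\eta_3$, and define elements of $S_2[1/\Pi]$ by
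\begin{gather*}
D_1=\frac{y_1^py_4-y_2y_3^p}{\Pi},\qquad D_2=\frac{y_2^py_4-y_3^{p+1}}{\Pi},\\
\nu=\frac{x_1x_2x_3}{\Pi},\qquad\omega=\beta\nu=\frac{y_1x_2x_3-y_2x_1x_3+y_3x_1x_2}{\Pi}.
\end{gather*}
The first two formulas are suggested by the Carlisle--Kropholler description of the invariants of $Sp_4(\F_p)$ \cite[\S8.3]{B}, which we shall not need. One checks that $x_i\omega=y_i\nu$ for $i=1,2,3$, and that
$$y_3^p=D_1y_2^p-D_2y_1^p,\qquad y_4=D_1y_3-D_2y_2 .$$

Let $\D=\F[D_1,D_2,\rho]$ and $R=\D[y_1,y_2,y_3]$. The ring $R$ contains $y_4$, so it has transcendence degree $m+3$. The first relation above is irreducible, so it is the only relation among the $m+4$ generators. Thus $R$ is free over the polynomial ring $\D[y_1,y_2]$ on $1,y_3,\dots,y_3^{p-1}$. The ring $\D$ lies in degree $0$ and has Hilbert series $P_2(z)$.

Let $M$ be the subring generated by $R$, $x_0,\dots,x_3$, $\omega$ and $\nu$. Then $M=\Lambda(x_0)\otimes(\Omega_0\oplus\Omega_1\oplus\Omega_2\oplus\Omega_3)$, where
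$$\Omega_0=R,\quad\Omega_1=\bigoplus_{i=1}^3Rx_i,\quad\Omega_2=R\omega+\sum_{1\le i<j\le3}Rx_ix_j,\quad\Omega_3=R\nu .$$

\begin{Prop}\label{glue}
We have $\cH^0(E_n)\subset L$ and $\cH^1(E_n)\cong\cH^1(M)$, and there is an exact sequence
$$0\to\fb L\to\cH^0(E_n)\to\cH^0(M)\to0 .$$
\end{Prop}
\begin{proof}
The identities
$$D_1=\frac{\eta_4}{\eta_3}+\delta^{p^2}-\frac{\eta_3^{p-1}y_2}{y_1^p},\qquad y_1^{p-1}\omega=\frac{\xi_2\xi_3}{\eta_3}+\frac{x_1x_2}{y_1}$$
and Proposition \ref{lattice} show that $L/\fb L=M[1/y_1]$.

Put $Z(N)=N[1/y_1y_2]/N[1/y_2]$ for $N=S_2$, $M$ or $E_n$. In each case $y_1$ is injective on $N[1/y_2]$; for $E_n$ this follows from Proposition \ref{top}. So $\cH^0(N)$ and $\cH^1(N)$ are the kernel and cokernel of $N[1/y_1]\to Z(N)$. On $Z(N)$ the class $y_1$ is locally nilpotent and $y_2$ is invertible, so $\Pi$ is invertible. Since $M[1/\Pi]=S_2[1/\Pi]$, we get $Z(M)=Z(S_2)$. Proposition \ref{top} gives $Z(E_n)=Z(S_2)$. The map $L\to Z(E_n)$ factors through $L[1/\Pi]=S_2[1/y_1\Pi]$. It is therefore the composite $L\to M[1/y_1]\to Z(M)$, and the result follows.
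\end{proof}

\begin{Lem}\label{series}
The Hilbert series of $\cH^0(M)$ and of $\cH^1(M)$ are
$$(1+uz)\big((1+u^{-1})\,h\,r_\pm+u^{-2}\big)P_2(z),$$
with $r_+$ and $r_-$ respectively. The module $\cH^1(M)$ is free of finite rank over $\D$ in each degree, and vanishes in degrees above $2p-3$.
\end{Lem}
\begin{proof}
We have $\cH^0(R)=R$. The module $R^-=\cH^1(R)$ is free over $\D$ on the monomials $y_1^{-a}y_2^{-b}y_3^c$ with $a,b\ge1$ and $0\le c<p$. The Hilbert series of $R$ and $R^-$ are $r_+P_2$ and $r_-P_2$.

The ring $R$ is Cohen--Macaulay, and the ideal $(y_1,y_2,y_3)$ has height two. So this ideal contains a nonzerodivisor modulo $\Pi$. It follows that in any relation among $\omega,x_2x_3,x_1x_3,x_1x_2$ the coefficient of $\omega$ is divisible by $\Pi$. We obtain a resolution
\begin{equation}\label{res}
0\to R\xrightarrow{(\Pi,\,-y_1,\,y_2,\,-y_3)}R^4\to\Omega_2\to0 .
\end{equation}
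The kernel of the induced map $R^-\to(R^-)^4$ is the annihilator of $y_1,y_2,y_3$, namely
$$\Sigma=\D\cdot y_1^{-1}y_2^{-1}y_3^{p-1}.$$
So there are exact sequences
$$0\to\Omega_2\to\cH^0(\Omega_2)\to\Sigma\to0,\qquad0\to\Sigma\to R^-\to(R^-)^4\to\cH^1(\Omega_2)\to0 .$$
After applying $-\otimes_\D\F$, the kernel of $R^-\to(R^-)^4$ is still spanned by the same monomial. In each degree, this map of finite free graded $\D$-modules thus has the same rank at the origin as at the generic point, and its cokernel is free. The degrees in $R^-$ are at most $2p-6$, and the generators of $M$ over $R$ have degree at most $3$. This gives the bound $2p-3$.

Write $X_i=uz^{p^i}$ and $Y_i=uX_i$ for $i=1,2,3$. The generators of the $\Omega_j$, less the relation in \eqref{res}, are counted by
\begin{align*}
h'&=1+\sum X_i+\sum_{i<j}X_iX_j+(u^{2-2p}+u^{1-2p})z^p-uX_1X_2X_3\\
&=(1+u^{-1})h+u^{-2}(1-Y_1)(1-Y_2)(1-Y_3).
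\end{align*}
With the shift coming from \eqref{res}, the generator of $\Sigma$ is counted by $u^{-2}Y_3^p$. The two series are therefore $(1+uz)(h'r_\pm+u^{-2}Y_3^p)P_2$. Finally, $(1-Y_1)(1-Y_2)(1-Y_3)r_\pm=1-Y_3^p$.
\end{proof}

Let $\N$ be the kernel of $E_n^{>0}\to L$. Propositions \ref{cech} and \ref{glue} and Lemma \ref{series} give
\begin{equation}\label{nil}
\N^s\cong\cH^1(M)^{s-1}\ \text{ for }s\ge1,\qquad\N^s=0\ \text{ for }s\ge2p-1 .
\end{equation}
Since differentials have length at least $2p-1$, none of them can hit $\N$.

\begin{Thm}\label{collapse}
If $p^3\nmid n$, the spectral sequence of Proposition \ref{ss} collapses.
\end{Thm}
\begin{proof}
If $e=0$, then $E_n$ lies in degree $0$. Let $e\in\{1,2\}$, and suppose that $d$ is the first nonzero differential. It is a derivation of $E_n$ that kills $S$ and $C_n$, and it extends to localizations. Put $\Pi=1$ if $e=1$.

We first show that $d$ vanishes on $E_n[1/y_1\Pi]=S_e[1/y_1\Pi]$. It suffices to show that $d\rho_i=0$ there. Restrict to $\alpha_q$, apply $\pi^e$, and set the $x_i$ equal to zero. This gives a ring map
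$$\phi\colon S_e[1/y_1\Pi]\to\F(y_1,\dots,y_e)\otimes A_m .$$
By \eqref{pi}, it sends $\rho_i$ to $b_i^q$, and $C_n$ onto the set of $q$-th powers of elements of $C_m$. By Lemma \ref{sep}, there are $m-1$ elements of $C_m$ whose Jacobian with respect to $b_2,\dots,b_m$ is nonzero. Lift their $q$-th powers to $C_n$, and regard the lifts as polynomials in the $\rho_i$ inside $S_e[1/y_1\Pi]$. Their Jacobian $J$ is sent by $\phi$ to the $q$-th power of the previous one. So $J$ is not nilpotent. As the ring is an exterior algebra over a domain, $J$ is not a zero divisor. The chain rule gives $J\,d\rho_i=0$, so $d\rho_i=0$.

For $e=1$ this is already a contradiction, by Corollary \ref{pm}(1). For $e=2$ it shows that $d(L)\subset\fb L$. The ideal $\fa L$ is generated by $\xi_2,\xi_3,\eta_3$, which $d$ kills. So $d$ induces a derivation of
$$L/\fa L=\Lambda(x_0,x_1)\otimes\Theta,$$
where $\Theta$ is the even part of $L_0/\fa$. By \eqref{decomp} and Proposition \ref{period}, $\Theta$ is free over $\F[y_1^{\pm1},\delta]$, and $\Theta/\delta=\F[y_1^{\pm1}]\otimes\bar E^0$ as a ring.

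The coefficient in $d|_\Theta$ of a monomial in $x_0,x_1$ is a derivation of $\Theta$ that kills $y_1$, $\delta$ and $C_n$. Suppose that it is nonzero. Divide it by the largest possible power of $\delta$ and reduce modulo $\delta$. The result is a nonzero derivation of $\F[y_1^{\pm1}]\otimes\bar E^0$ that kills $y_1$ and $\bar C$, contrary to Lemma \ref{sep}. Hence $d(L)\subset\fa L\cap\fb L=0$.

So $d(E_n)\subset\N$. But $d$ raises the degree by at least $2p-1$, and \eqref{nil} gives $d=0$.
\end{proof}

\section{Integral cohomology}

To pass from Theorem A to Theorem B we need the homology of the Bockstein.

\begin{Lem}\label{bock}
The part of $H(E_n,\beta)$ in positive degrees is zero if $e=1$, and is isomorphic to $x_0\D$ if $e=2$.
\end{Lem}
\begin{proof}
By Proposition \ref{cech} we may replace $E_n$ by $\cE_n$. A differential $S$-module on which $y_i$ is invertible is acyclic, because $\beta(x_i/y_i)=1$. This settles $e=1$. For $e=2$ it shows that $\fb L$ is acyclic, so $\cH^0(E_n)$ and $\cH^0(M)$ have the same homology.

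The complex $\cH^0(M)$ is the tensor product of $\Lambda(x_0)$ with
$$0\to\Omega_3\to\cH^0(\Omega_2)\to\Omega_1\to R\to0 .$$
The complex $\Omega_\bullet$ becomes exact when $y_1$ or $y_2$ is inverted, and $\cH^0$ is left exact. So the displayed complex is exact at its first two terms, and its homology at $\Omega_1$ is the kernel of $\cH^1(\Omega_3)\to\cH^1(\Omega_2)$. By \eqref{res}, an element of this kernel has the form $\Pi\theta\nu$, where $\theta\in R^-$ is killed by $y_1,y_2,y_3$. It is therefore zero. The homology at $R$ is $R/(y_1,y_2,y_3)=\D$.

Thus $\cH^0(E_n)$ has homology $\Lambda(x_0)\otimes\D$, in degrees $0$ and $1$. The two middle terms of \eqref{cechdef} are acyclic, so $\cH^1(E_n)$ has homology only in degrees $-2$ and $-1$. The exact sequence of Proposition \ref{cech} now gives the result.
\end{proof}

\begin{Thm}\label{integral}
The groups $H^i(BPU(n);\Z_{(p)})$ are as stated in Theorem B.
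\end{Thm}
\begin{proof}
The rational Poincar\'e series is that of $BSU(n)$, namely $Q_n(t^2)$. Put $\sigma=\sum_{j\in\Z}(u^2z^p)^j$, and note that $(1+uz^p)\sigma=(1+u^{-1})\sigma$. The Hilbert series of $\cE_n$ is $(1+u^{-1})\Phi$, with $\Phi$ as follows. For $e=1$, Proposition \ref{top} gives $\Phi=(1+uz)\sigma P_1(z)$. For $e=2$, Proposition \ref{glue} and Lemmas \ref{ann} and \ref{series} give
$$\Phi=(1+uz)\left[\big(h(r_++ur_-)+u^{-1}\big)P_2(z)+\sigma\,\frac{Q_{pm}(z^{p^2})-P_1(z^{p^2})}{1-z^{p^2-p}}\right].$$
In both cases $\langle\Phi\rangle=T_n(t)$.

Let $\Phi_s$ be the coefficient of $u^s$ in $\Phi$. For $s\ge1$ the series of $E_n^s$ is $\Phi_s+\Phi_{s+1}$. Since $\Phi_s$ tends to zero $z$-adically, \eqref{euler} shows that the series of $E_n^0$ is $Q_n+\Phi_1$. By Theorem \ref{collapse},
$$\sum_i\dim H^iBPU(n)\,t^i=Q_n(t^2)+(1+t^{-1})\,T_n(t).$$
By the universal coefficient theorem, $T_n$ counts the finite cyclic summands.

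The torsion is killed by $n$; see \cite[Theorem 2.3]{F2}. Indeed, the bundle $\mathbb CP^{n-1}\to BU(n-1)\to BPU(n)$ has a total space with torsion-free cohomology, and restriction followed by transfer is multiplication by $n$. This completes the case $e=1$.

Let $e=2$. By Lemma \ref{bock} and \eqref{euler}, the Hilbert series of $H(E_n,\beta)$ is $Q_n(z)+(z+uz)P_2(z)$. By Proposition \ref{ss}(3), the filtration $F^s$ gives a spectral sequence from $H(E_n,\beta)$ to the Bockstein homology of $H^*BPU(n)$. Its differentials raise $s$ by at least two, so they vanish. The Bockstein homology thus has Poincar\'e series
$$Q_n(t^2)+(1+t^{-1})\,t^3P_2(t^2).$$
Hence $t^3P_2(t^2)$ counts the summands of order at least $p^2$. Their order is exactly $p^2$, because it divides $n$.
\end{proof}

\section{The failure of Adams' conjecture}

In this last section $n=p^2m$, and we prove Theorem C. We also write $y_i$ for a class pulled back from $K(\Z,3)$ with leading term $y_i$. In particular, $y_1$ is a unit multiple of $\beta\mathcal P^1\chi$. Let $I'$ be the ideal of classes in $F^1\subset H^*BPU(n)$ that are killed by a power of $y_1$.

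\begin{Lem}\label{lift}
$\gr I'=\N$.
\end{Lem}
\begin{proof}
Clearly $\gr I'\subset\N$. Let $\theta\in\N^s$ be homogeneous. By \eqref{nil}, $y_1^p\theta=y_2^p\theta=0$. Among the finitely many lifts $\tilde\theta\in F^s$, choose one for which $y_1^p\tilde\theta$ and $y_2^p\tilde\theta$ both lie in $F^{s+2p+j}$ with $j\ge1$ as large as possible. We show that $j=\infty$.

Otherwise let $\theta_1,\theta_2\in E_n^{s+2p+j}$ be the classes of these two products. They satisfy $y_2^p\theta_1=y_1^p\theta_2$, so $(\theta_1/y_1^p,\theta_2/y_2^p)$ lies in $\cH^0(E_n)^{s+j}$. By Proposition \ref{cech}, it comes from some $\theta'\in E_n^{s+j}$. Both differences $y_i^p\theta'-\theta_i$ vanish in $L$, so they are zero by \eqref{nil}. Subtracting a lift of $\theta'$ from $\tilde\theta$ now increases $j$, a contradiction.
\end{proof}

We recall the elementary abelian subgroups. For $0\le j\le2$, let $V_j\cong(\Z/p)^{2j}$ be the image in $PU(p^j)$ of the Heisenberg group of order $p^{2j+1}$. Let $\mathbb T_j$ be a maximal torus of $PU(n/p^j)$. The tensor product embeds $V_j\times\mathbb T_j$ in $PU(n)$. The following is contained in \cite[Theorem 3.1]{Gri} and \cite[\S8]{AGMV}.

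\begin{Prop}\label{elab}
Up to conjugacy, the maximal elementary abelian $p$-subgroups of $PU(n)$ are the three groups $V_j\times\mathbb T_j[p]$. They have ranks $n-1$, $pm+1$ and $m+3$, and their centralizers are the groups $V_j\times\mathbb T_j$.
\end{Prop}

The restriction of $\chi$ to $V_j\times\mathbb T_j$ is pulled back from $V_j$, where it is the Bockstein of the symplectic form. So $y_1$ restricts to zero for $j=0$. For $j=1,2$ it restricts to a unit multiple of $\sum(a_i^pa_i'-a_i{a_i'}^p)$, where $a_i,a_i'$ are polynomial generators of $H^*BV_j$. This class is not a zero divisor.

By Quillen \cite{Q}, the ring $H^*BPU(n)$ is Noetherian and its minimal primes $\fp_0,\fp_1,\fp_2$ correspond to these three subgroups. The dimensions of the quotients by these primes are the ranks. By Duflot \cite{D}, restriction to the centralizer of the $j$-th subgroup becomes injective after localizing at $\fp_j$.

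\begin{Lem}\label{same}
$I=I'$.
\end{Lem}
\begin{proof}
A class in $I'$ vanishes on the maximal torus. It vanishes on the other two subgroups because $y_1$ is not a zero divisor there. So $I'\subset I$.

The cohomology of $V_j\times\mathbb T_j$ embeds in that of $V_j\times\mathbb T_j[p]$, so $I$ restricts to zero on each centralizer. Hence $I\subset F^1$, and the localization of $I$ at each $\fp_j$ is zero. Suppose that $J=y_1^pI$ is nonzero. By \eqref{nil}, $\gr J$ embeds in $L$, so $y_1$ is injective on $J$. An associated prime $\fp$ of $J$ therefore does not contain $\fp_0$. It must strictly contain $\fp_1$ or $\fp_2$. Since $m+3\le pm+1$, the module $J$ has dimension less than $pm+1$.

Choose $pm-1$ homogeneous elements of $C_n$ whose images in $\bar C$ are algebraically independent. By Lemma \ref{ann}(2), a nonzero element of $\fb L$ generates a free module over the polynomial ring on these elements and $y_1,y_2$. Comparing the growth of Poincar\'e series, we get $\gr J\cap\fb L=0$.

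So $\gr J$ embeds in $S_2[1/y_1\Pi]$. Taking leading terms, we see that every nonzero homogeneous polynomial in $y_1,\dots,y_4$ and lifts of the $\rho_i$ is injective on $J$. Thus these $m+3$ classes are algebraically independent modulo $\fp$. This rules out $\fp\supsetneq\fp_2$. It also rules out $\fp\supset\fp_1$, because the restrictions of $y_1,y_2,y_3$ to $V_1\times\mathbb T_1$ lie in the two-dimensional ring $H^*BV_1$. So $J=0$, and $I\subset I'$.
\end{proof}

\begin{Thm}\label{kernel}
The ideal $I$ has the properties stated in Theorem C.
\end{Thm}
\begin{proof}
By Lemmas \ref{lift} and \ref{same}, $\gr I=\N$.

(1) The ideal $\N$ maps to zero in $E_n[1/y_1y_2]$, so it acts trivially on $\cH^1(E_n)$. By Proposition \ref{cech}, $\N^2=0$. The ideal $I=I'$ is stable under the map $\psi$ of Proposition \ref{ss}, so it is spanned by homogeneous generalized eigenvectors of $\psi^*$. The total degree and the eigenvalue of such a class determine its filtration modulo $2p-2$. Take two of them, of filtrations $s,s'\ge1$. Their product lies in $F^{s+s'+1}$, hence in $F^{s+s'+2p-2}$. It is zero, since $I\cap F^{2p-1}=0$ by \eqref{nil}.

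(2) By Propositions \ref{glue} and \ref{cech}, the elements $D_1,D_2$ lift to $E_n^0$. By Theorem \ref{collapse}, they and the $\rho_i$ lift to $H^*BPU(n)$. The module $\N$ is free over $\D$ by \eqref{nil} and Lemma \ref{series}. So $I$ is free over the polynomial algebra on the lifts. The same lemma gives its Poincar\'e series, since $\langle(1+uz)u^{-1}\rangle=0$.

To find the rank, set $z=1$ in $(1+uz)(1+u)h\,r_-$ and add the coefficients of the positive powers of $u$. The term $u^{2-2p}z^p$ of $h$ contributes nothing, and
$$(1+u)^2(1-u^{-1}+3u)=-u^{-1}-1+4u+7u^2+3u^3 .$$
For $j=-1,0,1$, the series $r_-$ has $\binom{p-j}3$ terms of degree at least $2j$. The rank is therefore
$$-2\binom{p-1}3+11\binom p3+3\binom{p+1}3=\frac{(p-1)(4p^2-3p-4)}2 .$$

(3) In $\cH^1(M)$ the $R^-$-multiples of $\omega,\nu,x_0\omega,x_0\nu$ have negative degree. So $\N$ is spanned over $\D$ by the elements $\mu\,y_1^{-a}y_2^{-b}y_3^c$ of nonnegative degree, where $\mu$ is a product of at most three of the $x_i$. For these $2\le a+b\le c+1$. If $c\ge2$, the weight is at least $c(p^3-p^2)-p$, which exceeds $p^3-p^2+1$. If $c=1$, then $a=b=1$ and $\mu$ has at least two factors. The unique element of least weight is thus
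$$x_0x_1\,y_1^{-1}y_2^{-1}y_3 .$$
It is nonzero because $Rx_0x_1$ is a free summand of $M$. It has weight $p^3-p^2+1$ and lies in $\N^1$, so its total degree is $2p^3-2p^2+3$. All the other spanning elements have greater total degree.
\end{proof}

\end{document}
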